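\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}
\title{Additive Multigrid as an Isomorphism of Discrete Fractional Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interface variables in coupled problems call for preconditioners for fractional Laplacians of either sign. B{\ae}rland, Kuchta and Mardal analyzed an additive multigrid operator for positive powers. For negative powers they placed the Laplacian between two such operators, and assumed that their estimate persists in shifted Sobolev norms. We prove that, with lumped mass smoothers, the additive operator of order $-2t$ is an isomorphism from the discrete $H^{\sigma-2t}$ to the discrete $H^\sigma$ whenever $t\in[0,1]$ and both indices lie in $[-1,1]$. No elliptic regularity is needed, and the constants are independent of $t$, $\sigma$, the mesh size and the number of levels. The result holds for regular refinement of any coarse mesh in up to three dimensions, and for every nested quasi-uniform hierarchy in any dimension if smoothing is omitted on suitable levels. It gives uniformly bounded condition numbers for all powers $s\in[-1,1]$. For the original smoothers we prove the assumed estimate on uniform meshes, and disprove it on nonuniform meshes for every $s\in(-1,0]$.
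\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

When two models are coupled across an interface by a Lagrange multiplier, the multiplier belongs to a fractional Sobolev space. A prototype is
\[
-\Delta u+T^*\lambda=f\ \text{ in the bulk},\qquad Tu=g\ \text{ on }\Gamma,
\]
where $T$ is the trace on $\Gamma$. Operator preconditioning \cite{MW} leads to a block diagonal preconditioner whose last block must invert $(-\Delta_\Gamma)^s$ with $s=-\frac12$. The mixed form of the problem leads to $s=\frac12$. One would like to obtain such blocks, for every $s\in[-1,1]$, from an ordinary multigrid code.

This was the aim of B{\ae}rland, Kuchta and Mardal \cite{BKM}. Let $A_h$ be the finite element Laplacian and $\norm{v}_{\sigma,h}=\norm{A_h^{\sigma/2}v}$. For $t\in[0,1]$ they introduced an additive multilevel operator $B_h^t$ with $J$ levels and diagonal smoothers. Their main result \cite[Theorem 4.1]{BKM} is that, under an elliptic regularity assumption,
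\begin{equation}\label{eq:BKM}
c\norm{v}_{\sigma-2t,h}\le\norm{B_h^tv}_{\sigma,h}\le CJ\norm{v}_{\sigma-2t,h}
\end{equation}
holds for $\sigma=t$. Thus the condition number $K(B^t_hA_h^t)$ is $O(J)$. To precondition $A_h^s$ with $s\in[-1,0]$ they proposed
\begin{equation}\label{eq:sandwich}
\tilde B_h^s=B_h^tA_hB_h^t,\qquad t=\tfrac{1+s}{2}.
\end{equation}
The analysis of \eqref{eq:sandwich} requires \eqref{eq:BKM} for $\sigma=1$, which is an unproved assumption in \cite[(5.7)]{BKM}.

The case $\sigma=t$ is by now well understood. It is governed by the multilevel norm equivalences \cite{BY,Osw,BPV} for the preconditioner of Bramble, Pasciak and Xu \cite{BPX}. The strongest result we know for this setting is due to Borthagaray, Nochetto, Wu and Xu \cite{BNWX}, who reweighted the levels and obtained condition numbers bounded uniformly in both $J$ and $t$ on Lipschitz domains. Locally refined meshes are treated there and in \cite{FMP,FHMP}. For negative orders, preconditioners of other designs are given in \cite{BPV,SvV,Fuh}, and in \cite{Bae} subject to unproved two-level estimates. These works establish spectral equivalence, which does not settle \eqref{eq:sandwich}, because spectral equivalence is not preserved under products of operators (cf.\ \cite{BP}). To our knowledge, the case $\sigma=1$ of \eqref{eq:BKM} has remained open.

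In this work we extend \eqref{eq:BKM} to the whole scale of norms. The only change to the algorithm is in the smoother. With $\mat M_k$ and $\mat A_k$ the mass and stiffness matrices on level $k$, and $\phi_{k,\nu}$ the nodal basis functions, we replace the diagonal entries
\[
\frac{1}{(\mat M_k)_{\nu,\nu}^{1-t}(\mat A_k)_{\nu,\nu}^{t}}\qquad\text{by}\qquad\frac{b_k}{(1,\phi_{k,\nu})},
\]
where $b_k$ depends only on the level. Such lumped mass operators appear in \cite{BPV}, and our basic choice of $b_k$ is that of \cite{BNWX}. For the resulting operator $\hat B_h^t$, our main result (Theorem \ref{thm:main}) is
\begin{equation}\label{eq:main}
c\norm{v}_{\sigma-2t,h}\le\norm{\hat B_h^tv}_{\sigma,h}\le C\norm{v}_{\sigma-2t,h},\qquad 0\le t\le1,\quad 2t-1\le\sigma\le1 .
\end{equation}
The constants do not depend on $t$, $\sigma$, $h$ or $J$, and no regularity is assumed. For regular refinement in dimension $n\le3$ all levels may be used. On an arbitrary nested quasi-uniform hierarchy, in any dimension, we set $b_k=0$ on some levels. Consequently $\hat B_h^s$ for $s\ge0$, and $\hat B_h^tA_h\hat B_h^t$ for $s\le0$, give uniformly bounded condition numbers on the entire range $s\in[-1,1]$.

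We also settle the assumption of \cite{BKM} for the original operator. It is true on uniform meshes with $n\le3$, where $K(\tilde B_h^sA_h^s)$ has the exact order $\min\{J,(1+s)^{-1}\}^2$. It is false in general. For every $s\in(-1,0]$ and $\epsilon>0$, repeated halving of a suitable two-element mesh of an interval gives $K(\tilde B_h^sA_h^s)\ge ch^{-1+\epsilon}$. A second example shows that \eqref{eq:main} can fail on a general hierarchy if no levels are omitted. As in the analysis of \cite{BKM}, we consider linear elements with Dirichlet conditions.

Section \ref{sec:prelim} fixes notation and collects three preliminary lemmas. Section \ref{sec:abstract} contains the abstract theory, which we apply in Section \ref{sec:positive} to prove \eqref{eq:main}. Negative powers are treated in Section \ref{sec:negative}, and the matrix form of the preconditioner in Section \ref{sec:impl}. The counterexamples are given in Section \ref{sec:counter}.

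\section{Notation and preliminaries}\label{sec:prelim}

Let $\Omega\subset\reals^n$ be a bounded polyhedral Lipschitz domain. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$, and $\norm{v}_1=\norm{\nabla v}$. For symmetric operators, $X\le Y$ means that $Y-X$ is positive semi-definite. If $X$ and $Y$ are positive definite, $K(XY)$ is the ratio of the extreme eigenvalues of $XY$. The L\"owner--Heinz inequality \cite{Kato} states that $0\le X\le Y$ implies $X^\theta\le Y^\theta$ for $\theta\in[0,1]$.

\subsection{Discrete fractional Sobolev spaces}
Let $\T_1,\dots,\T_J$, $J\ge2$, be nested conforming simplicial meshes of $\Omega$. Put $h_k=\gamma^{1-k}h_1$ with $\gamma>1$, and $h=h_J$. We assume that each element of $\T_k$ has diameter at most $h_k$ and contains a ball of radius $\varrho h_k$. The spaces of continuous piecewise linear functions vanishing on $\partial\Omega$ are
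\[
\{0\}\ne V_1\subsetneq V_2\subsetneq\dots\subsetneq V_J=V_h .
\]
The constants hidden in $\lesssim$ and $\simeq$ depend only on $\Omega$, $\gamma$, $\varrho$ and on the constants in explicitly stated assumptions. They never depend on $J$, $h_1$ or the Sobolev indices. We use the inverse inequality $\norm{v}_1\lesssim h_k^{-1}\norm{v}$ on $V_k$ freely.

Define $A_k:V_k\to V_k$ by $(A_kv,w)=(\nabla v,\nabla w)$, and set $A_h=A_J$ and $\norm{v}_{\sigma,h}=\norm{A_h^{\sigma/2}v}$. Let $Q_k$ be the $L^2$-projection onto $V_k$, let $\Pi_1=Q_1$ and $\Pi_k=Q_k-Q_{k-1}$ for $k\ge2$, and put
\[
\Lambda=A_1\Pi_1+\sum_{k=2}^Jh_k^{-2}\Pi_k .
\]
The next lemma is classical \cite{BY,Osw}. We include a proof to make the independence of $h_1$ visible.

\begin{lemma}\label{lem:scale}
For all $v_k\in V_k$,
\begin{equation}\label{eq:scs}
\Big\Vert\sum_{k=2}^Jv_k\Big\Vert_1^2\lesssim\sum_{k=2}^Jh_k^{-2}\norm{v_k}^2 .
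\end{equation}
Moreover, $\norm{v}_{\sigma,h}\simeq\norm{\Lambda^{\sigma/2}v}$ for $v\in V_h$ and $|\sigma|\le1$.
\end{lemma}
\begin{proof}
Let $i\le k$. Integrating by parts on the elements of $\T_i$, and using inverse trace inequalities, we get
\[
|(\nabla v_i,\nabla v_k)|\lesssim h_i^{-1/2}\norm{v_i}_1\,h_k^{-1/2}\norm{v_k}\lesssim\gamma^{-(k-i)/2}\,h_i^{-1}\norm{v_i}\,h_k^{-1}\norm{v_k}.
\]
This gives \eqref{eq:scs}, and hence $A_h\lesssim\Lambda$.

For the converse, extend $v\in V_h$ by zero to $\reals^n$. Define $\mathcal I_kv\in V_k$ by assigning to each interior vertex the value there of the best affine $L^2$-approximation of $v$ on one adjacent element. For $\tau\in\T_k$, let $U_\tau$ be a ball of radius $3h_k$ centered in $\tau$. Then
\[
\norm{v-\mathcal I_kv}_{L^2(\tau)}\lesssim\norm{v-p}_{L^2(U_\tau)}\quad\text{for every affine }p.
\]
If $\tau$ has no boundary vertex, this holds because $\mathcal I_k$ is locally bounded and reproduces $p$ on $\tau$. Otherwise $v$ vanishes on a ball of radius $\simeq h_k$ in $U_\tau\setminus\Omega$. Then $\norm{p}_{L^2(U_\tau)}\lesssim\norm{v-p}_{L^2(U_\tau)}$, and local boundedness suffices.

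By the Bramble--Hilbert lemma, $\norm{v-Q_kv}\lesssim\norm{v-w}_{L^2(\reals^n)}+h_k^2\norm{\nabla^2w}_{L^2(\reals^n)}$ for all $w\in H^2(\reals^n)$. Choosing $w$ by truncating the Fourier transform $\hat v$ at $|\xi|=h_k^{-1}$, we find
\[
\sum_{k=1}^Jh_k^{-2}\norm{v-Q_kv}^2\lesssim\int_{\reals^n}\sum_{k=1}^J\min\{h_k^{-2},h_k^2|\xi|^4\}\,|\hat v|^2\,d\xi\lesssim\norm{v}_1^2 .
\]
Since $\norm{\Pi_kv}\le\norm{v-Q_{k-1}v}$, and $Q_1$ is $H^1$-stable on quasi-uniform meshes, $\Lambda\lesssim A_h$. The remaining values of $\sigma$ follow from the L\"owner--Heinz inequality and inversion.
\end{proof}

It will suffice to prove \eqref{eq:main} for $\sigma=1$, by the following standard argument.

\begin{lemma}\label{lem:interp}
Let $t\in[0,1]$, and let $B$ be a symmetric operator on $V_h$. If
\[
c\norm{v}_{\sigma-2t,h}\le\norm{Bv}_{\sigma,h}\le C\norm{v}_{\sigma-2t,h},\qquad v\in V_h,
\]
holds for $\sigma=1$ with $c>0$, then it holds with the same constants for all $\sigma\in[2t-1,1]$.
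\end{lemma}
\begin{proof}
The functions $F(z)=A_h^{z/2}BA_h^{t-z/2}$ and $F(z)^{-1}$ are entire, and their norms depend only on $\operatorname{Re}z$. By assumption $\norm{F(1)}\le C$ and $\norm{F(1)^{-1}}\le c^{-1}$. Since $F(2t-1)=F(1)^*$, the three lines theorem gives the result.
\end{proof}

\subsection{Lumped mass smoothers}
With $\nu$ running over the interior vertices of $\T_k$, let
\begin{equation}\label{eq:lumped}
S_kv=\sum_\nu\frac{(v,\phi_{k,\nu})}{(1,\phi_{k,\nu})}\,\phi_{k,\nu}.
\end{equation}
This is the diagonal smoother that reproduces constants away from the boundary. It is symmetric positive definite on $V_k$, and $S_k=S_kQ_k$. For a simplex $\tau$ with edge vectors $e$, put
\[
\Sigma_\tau=\frac1{(n+1)(n+2)}\sum_eee^\top .
\]

\begin{lemma}\label{lem:lumped}
The operator $L_k=S_k^{-1}-I$ on $V_k$ satisfies
\begin{equation}\label{eq:Lk}
(L_kv,w)=\sum_{\tau\in\T_k}\int_\tau\nabla v\cdot\Sigma_\tau\nabla w\,dx,\qquad 0\le L_k\le(n+1)I,\qquad L_k\lesssim h_k^2A_k .
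\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:lumped}, $(S_k^{-1}v,v)=\sum_\nu(1,\phi_{k,\nu})v(\nu)^2$. Let $v_0,\dots,v_n$ be the values of $v$ at the vertices of $\tau$, and $c_\tau=|\tau|/((n+1)(n+2))$. The contribution of $\tau$ to $(S_k^{-1}v,v)$ is $c_\tau(n+2)\sum v_i^2$, and its contribution to $\norm v^2$ is $c_\tau\big(\sum v_i^2+(\sum v_i)^2\big)$. The difference is $c_\tau\sum_{i<j}(v_i-v_j)^2$, which is at most $c_\tau(n+1)\sum v_i^2$. All three claims follow.
\end{proof}

\section{Abstract multilevel theory}\label{sec:abstract}

We compare an additive multilevel operator, in the $H^1$-norm, with the operator obtained by replacing its smoothers by exact projections. The difficulty is the lower bound, since the contributions of different levels might cancel. We show that if $Bu$ is a coarse function, then the part of $Bu$ that comes from the levels $j\ge k$ decays in $H^1$ as $k$ increases.

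In this section $S_k$, $2\le k\le J$, are arbitrary symmetric positive definite operators on $V_k$, extended to $V_h$ by $S_k=S_kQ_k$. We set $L_k=S_k^{-1}-I$ on $V_k$, and $E_k=Q_k-S_k$. Let $R_1\ge0$ be an operator on $V_1$ that commutes with $A_1$. Given weights $b_2,\dots,b_J\ge0$ with $b_J>0$, put
\[
\omega_k=\sum_{j=k}^Jb_j,\qquad\omega_{J+1}=0,\qquad\theta_k=\frac{b_k}{\omega_k}=1-\frac{\omega_{k+1}}{\omega_k}.
\]
The operators to be compared are
\begin{equation}\label{eq:BG}
B=R_1Q_1+\sum_{k=2}^Jb_kS_k,\qquad G=R_1Q_1+\sum_{k=2}^Jb_kQ_k=(R_1+\omega_2)\Pi_1+\sum_{k=2}^J\omega_k\Pi_k .
\end{equation}
Note that $G$ commutes with $\Lambda$.

We assume of the smoothers that
\begin{equation}\tag{A.1}\label{A1}
0\le L_k\le C_1I\quad\text{and}\quad L_k\le C_1h_k^2A_k\quad\text{on }V_k.
\end{equation}
Then $0\le E_k\le Q_k$, $E_k\le L_k$ on $V_k$, and $(1+C_1)^{-1}G\le B\le G$. We assume of the weights that
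\begin{equation}\tag{A.2}\label{A2}
\omega_k\le C_2(h_k/h_i)^2\omega_i,\qquad2\le k\le i\le J.
\end{equation}
The last assumption concerns one level at a time. For $k<J$, let $\M_k$ be the set of symmetric operators $M$ on $V_k$ with $0\le(Mv,v)\le\max_{j>k}(L_jv,v)$ for all $v\in V_k$. We assume that there are $\delta\in(0,1]$ and a norm $\norm{\cdot}_*\simeq\norm{\cdot}_1$ on $V_h$ such that
\begin{equation}\tag{A.3}\label{A3}
\norm{\theta_kS_k(I+M)g+(1-\theta_k)g}_*\ge(1-\theta_k)^{1-\delta}\norm{g}_*
\end{equation}
for all $2\le k<J$, $M\in\M_k$ and $g\in V_k$.

The class $\M_k$ arises from the averages
\[
\bar S_l=\frac1{\omega_l}\sum_{j=l}^Jb_jS_j,\qquad2\le l\le J,
\]
which are positive definite on $V_h$ because $b_J>0$.

\begin{lemma}\label{lem:M}
Assume \eqref{A1}. For $k\le l$, define $M_{k,l}$ on $V_k$ by $I+M_{k,l}=Q_k\bar S_l^{-1}|_{V_k}$. Then
\[
0\le(M_{k,l}v,v)\le\max_{j\ge l}(L_jv,v),\qquad v\in V_k .
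\]
In particular $M_{k,k+1}\in\M_k$. If $M$ is $L_k$, $M_{k,k}$ or an element of $\M_k$, then
\begin{equation}\label{eq:Mbound}
\norm{Mv}\le C_1h_k\norm v_1,\qquad v\in V_k.
\end{equation}
\end{lemma}
\begin{proof}
The lower bound follows from $\bar S_l\le I$. For $j\ge l$ and $w\in V_h$ we have $2(v,w)-(S_jw,w)\le(S_j^{-1}v,v)$, because $v\in V_j$. Averaging with the weights $b_j/\omega_l$ and taking $w=\bar S_l^{-1}v$ gives the upper bound. Finally, \eqref{A1} gives $\norm{Mv}^2\le C_1(Mv,v)\le C_1^2h_k^2\norm v_1^2$.
\end{proof}

Let $u\in V_h$ and $g_k=\bar S_ku$. For $k<J$ we have $g_k=\theta_kS_ku+(1-\theta_k)g_{k+1}$. If $g_{k+1}\in V_k$, then $Q_ku=(I+M_{k,k+1})g_{k+1}$, and therefore
\begin{equation}\label{eq:recursion}
g_k=\theta_kS_k(I+M_{k,k+1})g_{k+1}+(1-\theta_k)g_{k+1}.
\end{equation}
This recursion yields the decay estimate on which the theory rests.

\begin{lemma}\label{lem:decay}
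Assume \eqref{A1} and \eqref{A3}. For $2\le i\le k\le J$ and $f\in V_i$,
\[
\norm{E_k^{1/2}B^{-1}f}\lesssim\frac1{\omega_k}\,\frac{h_k}{h_i}\Big(\frac{\omega_k}{\omega_i}\Big)^\delta\norm f .
\]
\end{lemma}
\begin{proof}
Let $u=B^{-1}f$ and $g_j=\bar S_ju$. From
\begin{equation}\label{eq:tail}
\omega_jg_j=f-R_1Q_1u-\sum_{2\le l<j}b_lS_lu
\end{equation}
we see that $g_i\in V_i$, and that $g_{j+1}\in V_j$ for $i\le j<J$. So \eqref{eq:recursion} applies on these levels, and \eqref{A3} says that $\omega_j^{1-\delta}\norm{g_j}_*$ is nonincreasing for $j\ge i$. Hence
\begin{equation}\label{eq:growth}
\norm{g_k}_1\lesssim(\omega_i/\omega_k)^{1-\delta}\norm{g_i}_1\lesssim(\omega_i/\omega_k)^{1-\delta}h_i^{-1}\norm{g_i}.
\end{equation}
The operator $G$ leaves $V_i$ invariant, and its eigenvalues there are at least $\omega_i$. As $\bar S_i\le I$ and $\omega_i\bar S_i\le B$, we obtain
\[
\norm{g_i}^2\le(\bar S_iu,u)\le\omega_i^{-1}(B^{-1}f,f)\lesssim\omega_i^{-1}(G^{-1}f,f)\le\omega_i^{-2}\norm f^2 .
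\]
Finally, $g_k\in V_k$ gives $Q_ku=g_k+M_{k,k}g_k$. By \eqref{A1} and \eqref{eq:Mbound},
\[
\norm{E_k^{1/2}u}\le(L_kg_k,g_k)^{1/2}+\norm{M_{k,k}g_k}\lesssim h_k\norm{g_k}_1 .
\]
Combining the last two estimates with \eqref{eq:growth} completes the proof.
\end{proof}

\begin{theorem}\label{thm:abstract}
Under \eqref{A1}, \eqref{A2} and \eqref{A3},
\[
\norm{Bv}_1\simeq\norm{Gv}_1,\qquad v\in V_h .
\]
The constants depend on the weights only through the constants in these assumptions.
\end{theorem}
\begin{proof}
Define
\[
X_k(v)=\omega_kh_k^{-1}\norm{E_k^{1/2}v},\qquad N(v)^2=\sum_{k=2}^J\theta_kX_k(v)^2 .
\]
Since $G-B=\sum_kb_kE_k$ and $\theta_k\le1$, estimate \eqref{eq:scs} gives
\begin{equation}\label{eq:N1}
\norm{(G-B)v}_1^2\lesssim\sum_{k=2}^Jb_k^2h_k^{-2}\norm{E_kv}^2\le N(v)^2 .
\end{equation}
By \eqref{A1} and Lemma \ref{lem:scale}, $h_k^{-2}\norm{E_k^{1/2}v}^2\lesssim\norm{Q_kv}_1^2\simeq\sum_{j\le k}\norm{\Lambda^{1/2}\Pi_jv}^2$. We multiply by $b_k\omega_k$, sum over $k$, and use $\sum_{k\ge j}b_k\omega_k\le\omega_j^2$ to get
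\begin{equation}\label{eq:N2}
N(v)^2\lesssim\sum_{j=1}^J\omega_{\max\{j,2\}}^2\norm{\Lambda^{1/2}\Pi_jv}^2\le\norm{\Lambda^{1/2}Gv}^2\simeq\norm{Gv}_1^2 .
\end{equation}
Together, \eqref{eq:N1} and \eqref{eq:N2} prove $\norm{Bv}_1\lesssim\norm{Gv}_1$.

For the opposite inequality, let $w=G^{-1}Bv$. Then $B(v-w)=(G-B)w$, that is, $v=w+\sum_ib_iB^{-1}E_iw$. With $\Gamma_{ki}=\norm{E_k^{1/2}B^{-1}E_i^{1/2}}$, it follows that
\begin{equation}\label{eq:X}
X_k(v)\le X_k(w)+\sum_{i=2}^J\frac{\omega_kh_i}{h_k}\,\Gamma_{ki}\,\theta_iX_i(w).
\end{equation}
We claim that
\[
\frac{\omega_kh_i}{h_k}\,\Gamma_{ki}\lesssim\Theta_{ki}:=\min\Big\{\frac{\omega_k}{\omega_i},\frac{\omega_i}{\omega_k}\Big\}^\delta .
\]
For $i\le k$ this is Lemma \ref{lem:decay}, since $E_i^{1/2}$ is a contraction with range in $V_i$. For $i>k$ we use $\Gamma_{ki}=\Gamma_{ik}$. The lemma then bounds the left-hand side by a multiple of $(\omega_k/\omega_i)(h_i/h_k)^2\Theta_{ki}$, and \eqref{A2} proves the claim.

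Because $\theta_i=(\omega_i-\omega_{i+1})/\omega_i$, comparison with integrals gives
\[
\sum_{i=2}^J\Theta_{ki}\theta_i\le\omega_k^{-\delta}\int_0^{\omega_k}x^{\delta-1}dx+\omega_k^{\delta}\int_{\omega_k}^\infty x^{-\delta-1}dx=\frac2\delta .
\]
By Schur's test, the symmetric kernel $\Theta_{ki}$ defines an operator of norm at most $2/\delta$ on the sequence space $\ell^2$ with weights $\theta_i$. Thus \eqref{eq:X} and \eqref{eq:N2} yield
\[
N(v)\lesssim N(w)\lesssim\norm{Gw}_1=\norm{Bv}_1 .
\]
By \eqref{eq:N1}, $\norm{Gv}_1\lesssim\norm{Bv}_1+N(v)\lesssim\norm{Bv}_1$.
\end{proof}

\section{Preconditioner for the discrete fractional Laplacian}\label{sec:positive}

From now on $S_k$ is the lumped mass smoother \eqref{eq:lumped}, so \eqref{A1} holds by Lemma \ref{lem:lumped}. We verify \eqref{A3} in two situations. The first restricts the meshes, and the second restricts the weights.

We call a hierarchy \emph{regularly refined} if $\gamma=2$ and each simplex is divided into $2^n$ children by Freudenthal's rule \cite{Bey}. The coarse mesh is arbitrary. For $n=1$ intervals are halved, and for $n=2$ the edge midpoints are joined. For $n=3$, each coarse element is an affine image of $\{1\ge x_1\ge x_2\ge x_3\ge0\}$. Its descendants on level $k$ are the images, under the same map, of translates of the simplices $2^{1-k}\{1\ge x_{\pi(1)}\ge x_{\pi(2)}\ge x_{\pi(3)}\ge0\}$, where $\pi$ is a permutation.

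\begin{lemma}\label{lem:regular}
On a regularly refined hierarchy with $n\le3$, \eqref{A3} holds with $\delta=\frac16$ for every choice of weights.
\end{lemma}
\begin{proof}
We first construct a matrix field $W\simeq I$, constant on each coarse element, such that
\begin{equation}\label{eq:W}
h_k^2W\le\Sigma_\tau\le2h_k^2W\qquad\text{on every }\tau\in\T_k .
\end{equation}
For $n\le2$, the edge vectors of a child are, up to sign, half those of its parent. So we may take $W=h_1^{-2}\Sigma_\tau$ on $\tau\in\T_1$.

For $n=3$, the edge vectors of each reference simplex are $e_1$, $e_2$, $e_3$, $e_1+e_2+e_3$, and two of the three vectors $e_i+e_j$, $i<j$. Let $Y$ be the linear map sending $e_1,e_2,e_3$ to $(1,1,-1)$, $(1,-1,1)$, $(-1,1,1)$. The first four edges contribute $4I$ to $\sum_e(Ye)(Ye)^\top$, and the other two are mapped to two different vectors among $2e_1,2e_2,2e_3$. The sum therefore lies between $4I$ and $8I$. If $\Phi$ is the linear part of the affine map onto a coarse element, then \eqref{eq:W} holds there with $W=(5h_1^2)^{-1}\Phi Y^{-1}(\Phi Y^{-1})^\top$.

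Let $a(v,w)=(W\nabla v,\nabla w)$ and $\norm v_*^2=a(v,v)$. Take $M\in\M_k$ and $g\in V_k$. By \eqref{eq:Lk}, \eqref{eq:W} and $h_{k+1}=h_k/2$,
\begin{equation}\label{eq:forms}
h_k^2\norm v_*^2\le(L_kv,v)\le2h_k^2\norm v_*^2,\qquad(Mv,v)\le\tfrac12h_k^2\norm v_*^2,\qquad v\in V_k .
\end{equation}
Put $y=S_k(I+M)g$ and $d=g-y$. Then $(I+L_k)d=(L_k-M)g$. We test this equation with $d$. Since $L_k\le4I$, and $-4(Mg,d)\le(M(g-d),g-d)=(My,y)$, we get
\[
5(L_kd,d)-4(L_kg,d)\le(My,y).
\]
The left-hand side equals $(L_k(g-3y),g-3y)-4(L_ky,y)$. So \eqref{eq:forms} gives
\[
\norm{g-3y}_*^2\le\tfrac{17}2\norm y_*^2\le9\norm y_*^2,
\]
and expanding the square shows that $a(y,g)\ge\frac16\norm g_*^2$. Consequently,
\[
a\big(\theta_ky+(1-\theta_k)g,\,g\big)\ge\big(1-\tfrac56\theta_k\big)\norm g_*^2\ge(1-\theta_k)^{5/6}\norm g_*^2,
\]
and \eqref{A3} follows from the Cauchy--Schwarz inequality.
\end{proof}

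\begin{lemma}\label{lem:thin}
There is a constant $D_0>1$, depending only on $n$ and $\varrho$, with the following property. If for each $k<J$ either $\omega_{k+1}=\omega_k$ or $\omega_{k+1}\le\omega_k/D_0$, then \eqref{A3} holds with $\delta=\frac12$.
\end{lemma}
\begin{proof}
Let $g^-=\theta_kS_k(I+M)g+(1-\theta_k)g$. Applying $I+L_k$ and rearranging gives
\begin{equation}\label{eq:step}
\big(I+\theta_kM+(1-\theta_k)L_k\big)(g-g^-)=\theta_k(L_k-M)g^- .
\end{equation}
The operator on the left is at least $I$, so $\norm{g-g^-}\lesssim h_k\norm{g^-}_1$ by \eqref{eq:Mbound}. The inverse inequality then gives $\norm g_1\le C_*\norm{g^-}_1$ for some $C_*>1$. Take $D_0=C_*^2$ and $\norm\cdot_*=\norm\cdot_1$. If $\theta_k=0$, then $g^-=g$. Otherwise $(1-\theta_k)^{1/2}\le C_*^{-1}$. In both cases \eqref{A3} holds.
\end{proof}

We can now define the preconditioner. Fix $t\in[0,1]$ and a parameter $D\ge1$. If $D=1$, let $\omega_k=h_k^{2t}$ for $2\le k\le J$. If $D>1$, let $\omega_k$ be the largest of the numbers $D^lh^{2t}$, $l=0,1,\dots$, that does not exceed $h_k^{2t}$. With $\omega_{J+1}=0$, set
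\begin{equation}\label{eq:Bhat}
\hat B_h^t=A_1^{-t}Q_1+\sum_{k=2}^J(\omega_k-\omega_{k+1})S_k .
\end{equation}
For $D>1$, smoothing takes place only on the levels where $\omega_k$ drops.

\begin{theorem}\label{thm:main}
Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] The hierarchy is regularly refined, $n\le3$, and $D=1$.
\item[(ii)] The hierarchy and $n$ are arbitrary, and $D\ge D_0$.
\end{enumerate}
Then, for all $t\in[0,1]$ and $\sigma\in[2t-1,1]$,
\[
\norm{\hat B_h^tv}_{\sigma,h}\simeq\norm v_{\sigma-2t,h},\qquad v\in V_h,
\]
with constants that depend only on $\Omega$, $\gamma$, $\varrho$ and $D$. In particular, $K(\hat B_h^tA_h^t)\lesssim1$.
\end{theorem}
\begin{proof}
We have $h_k^{2t}/D\le\omega_k\le h_k^{2t}$, so \eqref{A2} holds with $C_2=D$. Lemma \ref{lem:regular} or Lemma \ref{lem:thin} gives \eqref{A3}. Let $G$ be as in \eqref{eq:BG} with $R_1=A_1^{-t}$. Then $G=Z\Lambda^{-t}$, where
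\begin{equation}\label{eq:Z}
Z=(I+\omega_2A_1^t)\Pi_1+\sum_{k=2}^J\omega_kh_k^{-2t}\Pi_k
\end{equation}
commutes with $\Lambda$. Since $A_1\lesssim h_2^{-2}I$, we have $Z\simeq I$. Theorem \ref{thm:abstract} and Lemma \ref{lem:scale} give
\[
\norm{\hat B_h^tv}_1\simeq\norm{Gv}_1\simeq\norm{Z\Lambda^{1/2-t}v}\simeq\norm v_{1-2t,h},
\]
and Lemma \ref{lem:interp} extends this to all $\sigma\in[2t-1,1]$. The case $\sigma=t$ says that the eigenvalues of $A_h^{t/2}\hat B_h^tA_h^{t/2}$ are bounded above and below.
\end{proof}

We turn to the operator of \cite{BKM}. Put $\lambda_{k,\nu}=\norm{\phi_{k,\nu}}_1^2/\norm{\phi_{k,\nu}}^2\simeq h_k^{-2}$. Since $\norm{\phi_{k,\nu}}^2=\frac2{n+2}(1,\phi_{k,\nu})$, that operator can be written as
\begin{equation}\label{eq:Borig}
B_h^tv=A_1^{-t}Q_1v+\frac{n+2}2\sum_{k=2}^J\sum_\nu\lambda_{k,\nu}^{-t}\,\frac{(v,\phi_{k,\nu})}{(1,\phi_{k,\nu})}\,\phi_{k,\nu}.
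\end{equation}
We call a regularly refined hierarchy \emph{uniform} if the nodal basis functions on each level are translates of one another. Examples are equidistant partitions of an interval, three-direction meshes of a rectangle, and Kuhn triangulations of a box. Let $\mu=\min\{J,1/t\}$, with $\mu=J$ if $t=0$.

\begin{theorem}\label{thm:orig}
Let $t\in[0,1]$.
\begin{enumerate}
\item[(a)] On every hierarchy, $K(B_h^tA_h^t)\simeq\mu$.
\item[(b)] Let the hierarchy be regularly refined with $n\le3$, and suppose that it is uniform or that $t=0$. Then, for all $\sigma\in[2t-1,1]$,
\[
\norm v_{\sigma-2t,h}\lesssim\norm{B_h^tv}_{\sigma,h}\lesssim\mu\norm v_{\sigma-2t,h},\qquad v\in V_h .
\]
For $\sigma=1$, both bounds are attained up to constants.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider any weights $b_k\simeq h_k^{2t}$, and let $R_1=A_1^{-t}$. Summing a geometric series gives $\omega_k\simeq h_k^{2t}\min\{J-k+1,1/t\}$. The operator $Z$ in \eqref{eq:Z} therefore satisfies $I\lesssim Z\lesssim\mu I$. It is comparable to $I$ on the range of $\Pi_J$, and to $\mu I$ on the range of $\Pi_2$.

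By \eqref{eq:Borig} and Lemma \ref{lem:lumped}, $B_h^t\simeq G=Z\Lambda^{-t}$ as quadratic forms. Also $A_h^t\simeq\Lambda^t$ by Lemma \ref{lem:scale}. This proves (a).

In case (b), $\lambda_{k,\nu}^{-t}$ does not depend on $\nu$. So $B_h^t$ has the form \eqref{eq:BG} with $b_k\simeq h_k^{2t}$. For $k\le j\le i$ we have $b_j\lesssim(h_j/h_i)^2b_i$, and hence
\[
\omega_k\lesssim\omega_i+b_i\sum_{j=k}^{i-1}(h_j/h_i)^2\lesssim(h_k/h_i)^2\omega_i,
\]
which is \eqref{A2}. Lemma \ref{lem:regular} and Theorem \ref{thm:abstract} give $\norm{B_h^tv}_1\simeq\norm{Z\Lambda^{1/2-t}v}$. The claims follow from the properties of $Z$ and Lemmas \ref{lem:scale} and \ref{lem:interp}.
\end{proof}

Part (a) uses only the classical Lemma \ref{lem:scale}. We record it because it gives the sharp order in \cite[Theorem 4.1]{BKM} without regularity. Part (b) proves the assumption \cite[(5.7)]{BKM} on uniform meshes.

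\section{Preconditioner when $s\in[-1,0]$}\label{sec:negative}

Let $s\in[-1,0]$ and $t=\frac{1+s}2$, so that $-s=1-2t$. For a symmetric positive definite operator $B$, the extreme eigenvalues of $BA_hB\,A_h^s$ are the extreme values of
\begin{equation}\label{eq:Rayleigh}
\mathcal R(v)=\frac{(BA_hBv,v)}{(A_h^{-s}v,v)}=\frac{\norm{Bv}_1^2}{\norm v_{1-2t,h}^2}.
\end{equation}
The case $\sigma=1$ of Theorems \ref{thm:main} and \ref{thm:orig} therefore gives the following result.

\begin{theorem}\label{thm:negative}
Let $s\in[-1,0]$ and $t=\frac{1+s}2$. Under the hypotheses of Theorem \ref{thm:main},
\[
K\big(\hat B_h^tA_h\hat B_h^t\,A_h^s\big)\lesssim1,
\]
uniformly in $s$, $h$ and $J$. Under the hypotheses of Theorem \ref{thm:orig}(b), the preconditioner \eqref{eq:sandwich} satisfies
\[
K(\tilde B_h^sA_h^s)\simeq\min\Big\{J,\frac1{1+s}\Big\}^2\simeq K(B_h^tA_h^t)^2 .
\]
\end{theorem}

The last relation was observed numerically, on uniform meshes of an interval, in \cite[Section 7.1]{BKM}.

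\section{Implementational concerns}\label{sec:impl}

Let $\mat P_k$ be the prolongation matrix from level $k$ to level $J$, and let $\mat D_k$ be the diagonal matrix with entries $(1,\phi_{k,\nu})=\frac{n+2}2(\mat M_k)_{\nu,\nu}$. As a map from load vectors to nodal values, $\hat B_h^t$ has the matrix
\[
\hat{\mat B}_h^t=\mat P_1\mat U\mat\Xi^{-t}\mat U^\top\mat P_1^\top+\sum_{k=2}^J(\omega_k-\omega_{k+1})\,\mat P_k\mat D_k^{-1}\mat P_k^\top .
\]
Here $\mat A_1\mat U=\mat M_1\mat U\mat\Xi$, with $\mat U^\top\mat M_1\mat U=\mat I$, is the eigenvalue decomposition on the coarsest level. When the transfers are carried out level by level, one application costs $O(\dim V_h)$ operations in addition to the coarse solve. For negative $s$ the preconditioner has the matrix $\hat{\mat B}_h^t\mat A_J\hat{\mat B}_h^t$. An implementation of \cite{BKM} thus needs only new diagonal entries.

\section{Counterexamples}\label{sec:counter}

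We show that the restrictions in Theorems \ref{thm:orig}(b) and \ref{thm:main}(i) cannot simply be dropped. Both examples are one-dimensional, and $t=\frac{1+s}2$ throughout.

For either operator $B=B_h^t$ or $B=\hat B_h^t$, the maximum of $\mathcal R$ in \eqref{eq:Rayleigh} is bounded below independently of $J$. Indeed, for a fixed nonzero $v\in V_1$ we have $(A_1^{-t}v,v)\le(Bv,v)\lesssim\norm{Bv}_1\norm v$ and $\norm v_{1-2t,h}\lesssim\norm v_1$. It therefore suffices to find $u$ for which $\mathcal R(u)$ is small.

\subsection{The original smoothers on a nonuniform mesh}
Let $\Omega=(-1,r)$ and $\T_1=\{(-1,0),(0,r)\}$, and refine by halving all elements. Put $\eta_k=2^{1-k}$.

\begin{theorem}\label{thm:counter1}
For every $s\in(-1,0]$ and $\epsilon\in(0,1)$ there are $r>1$ and $c>0$ such that
\[
K(\tilde B_h^sA_h^s)\ge c\,h^{-1+\epsilon}\qquad\text{for all }J\ge3.
\]
In particular, the lower bound in \eqref{eq:BKM} fails for $\sigma=1$.
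\end{theorem}
\begin{proof}
Here $0<t\le\frac12$. Let $q=2^{-\epsilon/2}$. Until $r$ is fixed, $C$ denotes constants that depend only on $\epsilon$.

\emph{Step 1: the unit interval.} Let $B_\circ$ be the operator \eqref{eq:Borig} for the uniform meshes of $(0,1)$ with sizes $\eta_2,\dots,\eta_J$. Let $\psi_j$ be the nodal basis function at $x=\eta_j$ on the mesh of size $\eta_j$. The bound $\norm{\psi_j}_{\rho,h}\le C\eta_j^{1/2-\rho}$ is clear for $\rho=1$. It holds for $\rho=-1$ because $|v(x)|\le x^{1/2}\norm v_1$ when $v(0)=0$, and for $|\rho|\le1$ by H\"older's inequality. Theorem \ref{thm:orig}(b) gives, for $\sigma\in\{0,1\}$,
\[
|(B_\circ^{-1}\psi_l,\psi_j)|\le C\norm{\psi_l}_{\sigma,h}\norm{\psi_j}_{2t-\sigma,h}\le C\eta_j^{1-2t}(\eta_j/\eta_l)^{\sigma-1/2}.
\]
Taking $\sigma=1$ if $l\le j$ and $\sigma=0$ otherwise, we get
\begin{equation}\label{eq:Xi}
|(B_\circ^{-1}\psi_l,\psi_j)|\le C\eta_j^{1-2t}2^{-|j-l|/2}.
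\end{equation}

\emph{Step 2: reduction to the vertex $0$.} Let $\phi_k$ be the nodal basis function at $0$ on level $k$, and let $u=(B_h^t)^{-1}\phi_1$. For a function $v$ on $(0,1)$, put $v^-(x)=v(-x)$ and $v^+(x)=v(x/r)$, extended by zero. Define finite element functions $u_\pm$ on $(0,1)$ by $(u_\pm,v)=(u,v^\pm)$ for all finite element functions $v$ on $(0,1)$. On a one-dimensional space the coarse solve coincides with the smoother. Computing the coefficients in \eqref{eq:Borig} therefore gives
\[
B_h^tu=(B_\circ u_-)^-+r^{2t-1}(B_\circ u_+)^++\sum_{k=1}^J\alpha_k\phi_k,
\]
where
\[
\alpha_k=\eta_k^{2t-1}\beta_k,\qquad\beta_k=\kappa\,(u,\phi_k),\qquad\kappa=\frac{3^{1-t}r^t}{1+r}.
\]
Let $c_j=\sum_{k\ge j}\alpha_k$. Evaluating $B_h^tu=\phi_1$ at $0$ shows that $c_1=1$. Since $\phi_{j-1}-\phi_j=\frac12(\psi_j^-+\psi_j^+)$, summation by parts gives
\[
B_\circ u_-=r^{2t-1}B_\circ u_+=\frac12\sum_{l=2}^Jc_l\psi_l,
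\]
and hence
\[
\beta_{j-1}-\beta_j=\frac\kappa2(u_-+u_+,\psi_j)=\frac{\kappa(1+r^{1-2t})}4\sum_{l=2}^Jc_l\,(B_\circ^{-1}\psi_l,\psi_j).
\]
For $r\ge1$ we have $\kappa(1+r^{1-2t})\le6r^{-t}$. Put $m=\max_jq^{-j}|c_j|$, so that $m\ge1$. As $q>2^{-1/2}$, estimate \eqref{eq:Xi} implies
\begin{equation}\label{eq:beta}
|\beta_{j-1}-\beta_j|\le Cr^{-t}\eta_j^{1-2t}q^jm,\qquad2\le j\le J.
\end{equation}

\emph{Step 3: slow decay.} Summing \eqref{eq:beta} over $j>k$, and using $t\le\frac12$ and $q<1$, we get $|\alpha_k|\le|\alpha_J|+Cr^{-t}q^km$. A second summation gives
\[
q^{-j}|c_j|\le q^{-j}(J-j+1)|\alpha_J|+Cr^{-t}m\le Cq^{-J}|\alpha_J|+Cr^{-t}m .
\]
For large $r$ the last term can be absorbed, and $1\le m\le Cq^{-J}|\alpha_J|$. Inserting this in \eqref{eq:beta} with $j=J$ gives $|\beta_{J-1}-\beta_J|\le Cr^{-t}|\beta_J|$. We fix $r$ so large that also $Cr^{-t}\le\frac12$. From now on, constants may depend on $r$.

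The function $\chi=\phi_{J-1}-2\phi_J$ satisfies
\[
\kappa|(u,\chi)|=|\beta_{J-1}-2\beta_J|\ge\tfrac12|\beta_J|\ge c\,\eta_J^{1-2t}q^J .
\]
It is bounded, has mean zero, and is supported in an interval of length $O(\eta_J)$. So $\norm\chi\le C\eta_J^{1/2}$ and $\norm\chi_{-1,h}\le C\eta_J^{3/2}$, and H\"older's inequality gives $\norm\chi_{2t-1,h}\le C\eta_J^{3/2-2t}$. By duality,
\[
\norm u_{1-2t,h}^2\ge c\,q^{2J}\eta_J^{-1}\ge c\,h^{-1+\epsilon}.
\]
Since $\norm{B_h^tu}_1=\norm{\phi_1}_1$ does not depend on $J$, we conclude that $\mathcal R(u)\le Ch^{1-\epsilon}$.
\end{proof}

\begin{rem}
For $-1<s<-\frac12$, any $r\ne1$ causes a failure. Let $f=B_h^t\phi_1$. Only the finest level contributes to the second difference below, and \eqref{eq:Borig} gives
\[
f(-2\eta_J)-2f(-\eta_J)+f(0)=\tfrac32\,3^{-t}\eta_J^{2t}\big(r^t-1+O(\eta_J)\big).
\]
The left-hand side is at most $(2\eta_J)^{1/2}\norm f_1$ in modulus. So $\mathcal R(\phi_1)\ge ch^{4t-1}$ for large $J$. On the range of $\Pi_J$ we have $\mathcal R\le C$, by the inverse inequality and Lemma \ref{lem:scale}. Hence $K(\tilde B_h^sA_h^s)\ge ch^{1+2s}$.
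\end{rem}

\subsection{Lumped mass smoothers on an irregular hierarchy}
Let $\Omega=(-\frac12,\frac12)$, let $\gamma\ge3$ be an odd integer, and put $h_k=\gamma^{-k}$ and $\tau_k=(-h_k/2,h_k/2)$. Let $\T_k$ be the equidistant mesh of size $h_k$, with the two endpoints of $\tau_{k+1}$ added as vertices. These meshes are nested, and satisfy the assumptions of Section \ref{sec:prelim} with $\varrho=1/(2\gamma)$.

\begin{theorem}\label{thm:counter2}
Let $s\in(-1,-\frac12)$, $\epsilon>0$ and $D=1$. If $\gamma$ is large enough, there is $c>0$ such that
\[
K\big(\hat B_h^tA_h\hat B_h^t\,A_h^s\big)\ge c\,h^{1+2s+\epsilon}\qquad\text{for all }J\ge2.
\]
\end{theorem}
\begin{proof}
Let $g_2\in V_1$ be the odd function that equals $1$ at $h_2/2$ and vanishes at the other positive vertices of $\T_1$. Put $u=\bar S_2^{-1}g_2$ and $g_k=\bar S_ku$. Then
\[
\hat B_h^tu=A_1^{-t}(I+M_{1,2})g_2+\omega_2g_2\in V_1,
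\]
and by Lemma \ref{lem:M} its $H^1$-norm is bounded independently of $J$. All $g_k$ are odd, and $g_k\in V_{k-1}$ by \eqref{eq:tail}. In particular, $g_k$ is linear on $\tau_k$. With $a_k=g_k(h_k/2)$, we claim that for large $\gamma$
\begin{equation}\label{eq:cone}
|a_k|\ge4^{2-k},\qquad h_k\int_{\Omega\setminus\tau_k}|g_k'|^2dx\le\gamma^{-1/2}a_k^2,\qquad2\le k\le J.
\end{equation}
For $k=2$ this holds because $a_2=1$ and the left-hand side of the second inequality is $4/(\gamma-1)$.

Assume \eqref{eq:cone} for some $k<J$, and rescale $x$ and $u$ so that $h_k=1$ and $a_k=1$. In the induction step, $C$ is an absolute constant, and $o(1)$ refers to $\gamma\to\infty$, uniformly in $k$ and $J$. All elements of $\T_k$ other than $\tau_{k+1}$ have length at least $\frac13$. So for $v\in V_k$,
\begin{equation}\label{eq:local}
\max|v|+\norm{v'}_{L^2(\Omega\setminus\tau_{k+1})}\le C\norm v,\qquad\norm v_1^2\le C\gamma\norm v^2 .
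\end{equation}
By \eqref{eq:Lk} and Lemma \ref{lem:M}, the operator $M=M_{k,k+1}$ satisfies $(Mv,v)\le\frac16\gamma^{-2}\norm v_1^2$. Since $\norm{g_k}_1\le C$, it follows that $\norm M=o(1)$ and $\norm{Mg_k}=o(1)$. Also, $w=L_kg_k$ satisfies $\norm w^2\le2(L_kg_k,g_k)\le C$. As $1-\theta_k=\gamma^{-2t}=o(1)$, equations \eqref{eq:recursion} and \eqref{eq:step} give
\begin{equation}\label{eq:update}
\norm{g_{k+1}-g_k-w}=o(1).
\end{equation}

The function $w$ is odd. Let $w_0=w(\frac1{2\gamma})$ and $w_1=w(\frac12)$. By \eqref{eq:Lk},
\[
(w,v)=\sum_{\tau\in\T_k}\frac{|\tau|^2}6\int_\tau g_k'v'\,dx,\qquad v\in V_k,
\]
and $g_k'=2$ on $\tau_k$. Taking for $v$ the nodal basis function at $\frac1{2\gamma}$ gives $2w_0+w_1=-1+o(1)$. Taking $v=w$, and using \eqref{eq:cone} and \eqref{eq:local}, gives $0\le\norm w^2=\frac16(w_1-w_0)+o(1)$. Hence $3w_0\le-1+o(1)$. By \eqref{eq:update} and \eqref{eq:local},
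\[
a_{k+1}=\gamma^{-1}+w_0+o(1)\le-\tfrac14,\qquad h_{k+1}\int_{\Omega\setminus\tau_{k+1}}|g_{k+1}'|^2dx\le C\gamma^{-1}\le\tfrac1{16}\gamma^{-1/2}
\]
for large $\gamma$. This proves \eqref{eq:cone} for $k+1$.

Now fix such a $\gamma$ with $\gamma^\epsilon\ge16$, and let constants depend on it. By \eqref{eq:cone},
\[
\norm{g_J}_1^2\ge4a_J^2/h\ge h^{-1+\epsilon}.
\]
On the other hand, $g_J=S_Ju=u-E_Ju$. So \eqref{A1} and the inverse inequality give
\[
\norm{g_J}_1\le C\norm u_1\le Ch^{-2t}\norm u_{1-2t,h}.
\]
Thus $\mathcal R(u)\le Ch^{1-4t-\epsilon}$, and $4t-1=1+2s$.
\end{proof}

On the same hierarchy, the choice $D=D_0$ restores a uniform bound by Theorem \ref{thm:negative}. We leave open whether $D=1$ suffices for regular refinement in every dimension $n\ge4$.

\end{document}
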